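\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\E}{E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries A Short Proof for Max-3-Lin over Non-Abelian Groups with Universal Factor Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factor graph of a system of equations records which variables occur in which equation. Bhangale and Stankovi\'c showed that the optimal inapproximability results for Max-3-Lin over a finite non-abelian group $G$ persist when this graph is fixed in advance and all equations have the form $x\cdot y\cdot z=g$. The thresholds are $1/|G|$ for almost satisfiable instances and $1/|[G,G]|$ for satisfiable ones.

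We give a short proof of both theorems, with one reduction and one soundness argument. The analysis uses the spectral theorem and the Cauchy--Schwarz inequality. It needs no Fourier analysis, no irreducible representations, and no smoothness of Label Cover.
\end{abstract}

\section{Introduction}

Systems of linear equations are a basic example of a constraint satisfaction problem (CSP). In Max-3-Lin over a finite group $G$, each equation involves three variables ranging over $G$, and we want to satisfy as many equations as possible. H{\aa}stad~\cite{Has01} proved that for abelian $G$ it is NP-hard to beat a random assignment, even on almost satisfiable instances. Engebretsen, Holmerin and Russell~\cite{EHR04} extended this to all finite groups.

An instance of a CSP has two parts: the \emph{factor graph}, which lists the variables of each constraint, and the predicates placed on the constraints. Feige and Jozeph~\cite{FJ12} asked whether hardness survives when the factor graph depends only on the input length, so that all information is carried by the predicates. If it is still NP-hard to tell value at least $c$ from value at most $s$, the graphs are called \emph{$(c,s)$-universal} (Definition~\ref{def:ufg}). They constructed such graphs for Max-3-Sat with a constant gap. Austrin, Brown-Cohen and H{\aa}stad~\cite{ABH21} then obtained optimal gaps for many problems, including Max-3-Lin over abelian groups.

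This paper gives a new proof of the two theorems of Bhangale and Stankovi\'c~\cite{BS22} on the non-abelian case. The first concerns imperfect completeness.

\begin{theorem}\label{thm:imperfect}
Let $G$ be a finite non-abelian group and $\eps>0$. Then Max-3-Lin over $G$ has $(1-\eps,\frac1{|G|}+\eps)$-universal factor graphs, with all equations of the form $x\cdot y\cdot z=g$.
\end{theorem}

On satisfiable instances a folklore algorithm can do better. Let $[G,G]$ be the commutator subgroup. Solve the system in the abelian group $G/[G,G]$ and lift each value to a random element of its coset. Each equation then holds with probability $1/|[G,G]|$. Bhangale and Khot~\cite{BK21,BKrev} showed that this is optimal, and the second theorem says that it stays optimal on a fixed factor graph.

\begin{theorem}\label{thm:perfect}
Let $G$ be a finite non-abelian group and $\eps>0$. Then Max-3-Lin over $G$ has $(1,\frac1{|[G,G]|}+\eps)$-universal factor graphs, with all equations of the form $x\cdot y\cdot z=g$.
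\end{theorem}

We use two results without proof: the constant gap of~\cite{FJ12} and the parallel repetition theorem~\cite{Raz98}.

\subsection{Techniques}

The earlier proofs~\cite{EHR04,BK21,BKrev,BS22}, and the extensions in~\cite{BLZ25,BZ26}, expand long codes in the irreducible representations of $G^n$ and track how these split under a Label Cover projection. Perfect completeness is the delicate case, since a representation of large dimension may split into small pieces. Here~\cite{BS22} imports two claims from the original version of~\cite{BK21}. As recorded in~\cite{BZ26}, that version had an error, which was repaired using layered Label Cover. The repaired proof~\cite{BKrev}, given in the standard setting, is the closest to ours. We do not rely on either version. Three changes shorten the argument.

\paragraph{The input is checked on the small side.}
In~\cite{ABH21,BS22}, the constraints that depend on the input sit on the side of Label Cover with the large alphabet. Folding only guarantees that \emph{some} decoded label obeys them, and smoothness is needed to keep this label from colliding with others under the projection. We instead treat the signs of a 3-Sat formula as extra variables with prescribed values, much as a PCP of proximity treats its input~\cite{BGH06}. This moves all dependence on the input to the small side. Collisions are then harmless, so we need neither smoothness nor a special starting predicate.

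\paragraph{Only one table is analyzed.}
Our test reads three tables. Two of them are unfolded and enter the analysis only as vectors of norm at most one. The third defines an averaging operator $T$, the walk on the label-extended graph familiar from spectral algorithms for unique games~\cite{Kol11}. The test picks $T$ from $k$ operators attached to a chain of vertices. We show that two of these have almost orthogonal outputs unless the lists of their vertices contain a consistent pair of labels. Hence their average is small on the vector that matters.

\paragraph{Lists come from counting dimensions.}
The large singular values of $T$ span a space of bounded dimension, and the list of a vertex consists of the coordinates that affect this space. For perfect completeness, the lists are short because an $m$-dimensional space cannot carry more than $m^2$ mutually commuting non-abelian groups of matrices.

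\medskip
Several ingredients are borrowed. Chains are those of the multilayered PCP of~\cite{DGKR05}. The idea of playing orthogonality along a chain against short lists is due to Bhangale and Khot~\cite{BKrev}, who apply it to nested irreducible blocks in one part of their Fourier expansion. In operator form it gives the entire soundness proof. Functional folding comes from~\cite{ABH21}. Its non-abelian form, and the observation that leaving a table unfolded yields equations $x\cdot y\cdot z=g$, come from~\cite{BS22}. The noise is H{\aa}stad's~\cite{Has01}. Bounding a translation-invariant eigenspace by a trace is the method behind Gowers' work on quasirandom groups~\cite{Gow08}.

\subsection{Organization}
Section~\ref{sec:prelim} sets up Label Cover, folding and the operator of a table. Section~\ref{sec:imperfect} gives the reduction and its analysis, and proves Theorem~\ref{thm:imperfect}. Section~\ref{sec:perfect} adds the one further lemma needed for Theorem~\ref{thm:perfect}.

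\section{Preliminaries}\label{sec:prelim}

\subsection{Functions on Groups}

Fix a finite group $G$ and a normal subgroup $N$. We will take $N=G$ for Theorem~\ref{thm:imperfect} and $N=[G,G]$ for Theorem~\ref{thm:perfect}. For a finite set $\Sigma$, we write $G^\Sigma$ for the group of maps $\Sigma\to G$ under pointwise multiplication.

For a finite group $\Gamma$, let $\cH(\Gamma)$ be the space of real functions on $\Gamma\times G$, with inner product
\[
\langle f,f'\rangle=\E_{x\in\Gamma}\sum_{g\in G}f(x,g)f'(x,g).
\]
The symbol $\|\cdot\|$ denotes both the induced norm and the operator norm. Each $z\in\Gamma$ gives two orthogonal operators,
\[
(\lambda_zf)(x,g)=f(z^{-1}x,g),\qquad (\rho_zf)(x,g)=f(xz,g),
\]
and the maps $z\mapsto\lambda_z$ and $z\mapsto\rho_z$ are homomorphisms. We call $h\in\cH(\Gamma)$ \emph{balanced} if $\sum_{n\in N}h(x,gn)=0$ for all $x$ and $g$.

\subsection{Max-3-Lin and Universal Factor Graphs}

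An instance $I$ of Max-3-Lin over $G$ is a list of equations $x\cdot y\cdot z=g$, where $x,y,z$ are distinct variables and $g\in G$. An instance of Max-3-Sat is a list of clauses, each on three distinct variables. In both cases the factor graph is the list of ordered triples of variables, and $\Opt(I)$ is the largest fraction of constraints that one assignment satisfies.

\begin{definition}\label{def:ufg}
A Max-CSP has \emph{$(c,s)$-universal factor graphs} if there are factor graphs $\mathcal F_n$, constructible in time polynomial in $n$, and a polynomial time reduction with the following property. A 3-Sat formula $\varphi$ on $n$ variables is mapped to an instance $I$ with factor graph $\mathcal F_n$, such that $\Opt(I)\ge c$ if $\varphi$ is satisfiable and $\Opt(I)\le s$ otherwise.
\end{definition}

These are the two results that we cite.

\begin{theorem}[\cite{FJ12}; see also \cite{ABH21}]\label{thm:fj}
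For some $s<1$, Max-3-Sat has $(1,s)$-universal factor graphs.
\end{theorem}

\begin{theorem}[\cite{Raz98}]\label{thm:raz}
For all $s<1$, $\gamma>0$ and $q\in\mathbb N$ there is $t\in\mathbb N$ with the following property. If a two-prover one-round game has value at most $s$ and answer sets of size at most $q$, then its $t$-fold parallel repetition has value at most $\gamma$.
\end{theorem}

In our version of Label Cover, the input only selects one class of a fixed partition at each vertex of the small side.

\begin{definition}
A \emph{skeleton} consists of a bipartite graph $(U,W,E)$, label sets $L$ and $R$, a surjection $\pi_e\colon R\to L$ for each $e\in E$, and a partition $\cP_u$ of $L$ for each $u\in U$. A \emph{pinned Label Cover} instance $\Psi$ is a skeleton together with a \emph{valid class} $S_u\in\cP_u$ for each $u\in U$. A labeling $\sigma$, mapping $U$ to $L$ and $W$ to $R$, satisfies an edge $e=(u,w)$ if
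\[
\pi_e(\sigma(w))=\sigma(u)\in S_u.
\]
The largest fraction of edges satisfied by a labeling is $\Opt(\Psi)$.
\end{definition}

\begin{lemma}\label{lem:lc}
For every $\gamma>0$ there is a polynomial time reduction from 3-Sat formulas $\varphi$ on $n$ variables to pinned Label Cover instances $\Psi$ with label sets of constant size. The skeleton depends only on $n$ and is constructible in time polynomial in $n$. If $\varphi$ is satisfiable then $\Opt(\Psi)=1$, and otherwise $\Opt(\Psi)\le\gamma$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:fj} and let $W$ index the resulting clauses. Describe the signs of clause $w$ by the unique assignment $b_w\in\{0,1\}^3$ that falsifies it. Put
\[
L=\{0,1\},\qquad R=\{(a,b)\in\{0,1\}^3\times\{0,1\}^3 : a\ne b\}.
\]
The set $U$ contains the variables, with the trivial partition and valid class $L$. It also contains a vertex $(w,j)$ for each $w\in W$ and $j\in\{1,2,3\}$, with the partition into singletons and valid class $\{b_{w,j}\}$. Join $w$ to its $j$-th variable by the projection $(a,b)\mapsto a_j$, and to $(w,j)$ by the projection $(a,b)\mapsto b_j$. Only the valid classes depend on the signs.

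A satisfying assignment gives a labeling of value $1$. Conversely, a labeling assigns values to the variables, and if these falsify $w$, then one of the six edges at $w$ fails. So unsatisfiable $\varphi$ gives value at most $1-(1-s)/6$. Now take the $t$-fold product of the graph, label sets, projections, partitions and valid classes. The result is a pinned Label Cover instance whose game is the $t$-fold parallel repetition, and Theorem~\ref{thm:raz} applies.
\end{proof}

Fix $k\in\mathbb N$. A \emph{chain} is a tuple $p=(e_1,\dots,e_k)\in E^k$. Writing $e_l=(u_l,w_l)$, its vertices and their label sets are
\[
v_i=(u_1,\dots,u_i,w_{i+1},\dots,w_k),\qquad \Sigma_i=L^i\times R^{k-i}\qquad(0\le i\le k).
\]
From now on, a \emph{vertex} $v$ is a tuple of this kind, and it may lie on many chains. We partition the label set of $v=v_i$ according to the classes of the first $i$ coordinates in $\cP_{u_1},\dots,\cP_{u_i}$. Its valid class is
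\[
S_{v}=S_{u_1}\times\dots\times S_{u_i}\times R^{k-i}.
\]
For $i\le j$, the chain gives a surjection $\pi_{ij}\colon\Sigma_i\to\Sigma_j$ that applies $\pi_{e_l}$ in each coordinate $i<l\le j$. Note that $\pi_{ij}\circ\pi_{0i}=\pi_{0j}$.

\begin{lemma}\label{lem:chain}
Give each vertex $v$ a list $\Lambda_v$ of at most $D$ labels. For $i<j$, call a chain \emph{consistent at $(i,j)$} if
\[
\pi_{ij}(\Lambda_{v_i})\cap\Lambda_{v_j}\cap S_{v_j}\neq\emptyset.
\]
A uniformly random chain is consistent at $(i,j)$ with probability at most $D^2\Opt(\Psi)$.
\end{lemma}

\begin{proof}
Condition on all edges except $e_j$. Then $v_i$ is determined by $w_j$, and $v_j$ by $u_j$. Label $w_j$ by the $j$-th coordinate of a random element of $\Lambda_{v_i}$, and label $u_j$ by the $j$-th coordinate of an independent random element of $\Lambda_{v_j}$. Use arbitrary labels for empty lists. This random labeling of $\Psi$ satisfies $e_j$ with probability at least $1/D^2$ whenever the chain is consistent at $(i,j)$.
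\end{proof}

\subsection{Functional Folding and the Operator of a Table}\label{sec:operator}

Let $\Sigma$ be a partitioned set with valid class $S$. Let $K\le G^\Sigma$ be the subgroup of maps that are constant on every class, and write $\kappa(S)$ for the value of $\kappa\in K$ on $S$.

\begin{definition}
A table $F\colon G^\Sigma\to G$ is \emph{folded} if $F(\kappa y)=\kappa(S)F(y)$ for all $\kappa\in K$ and $y\in G^\Sigma$.
\end{definition}

For example, $y\mapsto y(d)$ is folded when $d\in S$. Choose a representative $\bar y$ of each coset $Ky$. Since $\kappa\mapsto\kappa(S)$ is a homomorphism, any choice of values on the representatives extends uniquely to a folded table. The representatives do not depend on which class is valid.

Fix a noise rate $\eps\in[0,1)$. The \emph{noise} $\eta\in G^\Sigma$ has independent coordinates, each equal to $1$ with probability $1-\eps$ and uniform in $G$ otherwise. For a folded table $F$ and a finite group $\Gamma$ containing $G^\Sigma$ as a subgroup, define an operator on $\cH(\Gamma)$ by
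\begin{equation}\label{eq:T}
(Tf)(x,g)=\E_{y,\eta}f\big(xy\eta,\;gF(y)\big),
\end{equation}
where $y\in G^\Sigma$ is uniform and independent of $\eta$. It is an average of permutation matrices, so $\|T\|\le1$. We need folding only through the next lemma.

\begin{lemma}\label{lem:fold}
For $n\in N$, let $\kappa_n\in K$ equal $n$ on $S$ and $1$ elsewhere. If $h\in\cH(\Gamma)$ is balanced, then $\E_{n\in N}\rho_{\kappa_n}Th=0$.
\end{lemma}

\begin{proof}
Substituting $\kappa_n^{-1}y$ for $y$ gives
\[
(\rho_{\kappa_n}Th)(x,g)=\E_{y,\eta}h\big(x\kappa_ny\eta,\;gF(y)\big)=\E_{y,\eta}h\big(xy\eta,\;gn^{-1}F(y)\big).
\]
As $N$ is normal, $gn^{-1}F(y)$ runs over the coset $gF(y)N$, on which $h(xy\eta,\cdot)$ sums to zero.
\end{proof}

Next we decode $F$. Fix $\delta>0$.

\begin{definition}\label{def:list}
Take $\Gamma=G^\Sigma$, and let $V\subseteq\cH(G^\Sigma)$ be spanned by the eigenvectors of $TT^*$ with eigenvalue greater than $\delta^2$. The \emph{list} $\Lambda$ of $F$ is the set of $d\in\Sigma$ such that, for some $f\in V$, the value $f(x,g)$ can be changed by multiplying the single coordinate $x(d)$ by an element of $N$.
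\end{definition}

Since $N$ is normal, it makes no difference whether we multiply on the left or on the right.

\begin{lemma}\label{lem:list}
The space $V$ and the list $\Lambda$ have the following properties.
\begin{enumerate}
\item $\dim V\le|G|/\delta^2$, and $V$ is invariant under $\lambda_z$ for every $z\in G^\Sigma$.
\item If $z\in N^\Sigma$ equals $1$ on $\Lambda$, then $\|\rho_zT-T\|\le2\delta$ on $\cH(\Gamma)$, for every finite group $\Gamma\ge G^\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\Gamma=G^\Sigma$. Row $(x,g)$ of the matrix $T$ is the distribution of $(xy\eta,gF(y))$. Since $xy\eta$ is uniform, its entries are at most $1/|\Gamma|$, and so their squares sum to at most $1/|\Gamma|$. There are $|\Gamma||G|$ rows. Hence $\tr(TT^*)\le|G|$, which bounds $\dim V$. By~\eqref{eq:T}, all the orthogonal operators $\lambda_z$ commute with $T$. They therefore commute with $T^*$ and preserve $V$.

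Let $P$ be the orthogonal projection onto $V$, so that $\|(I-P)T\|\le\delta$. If $z\in N^\Sigma$ equals $1$ on $\Lambda$, then changing one coordinate at a time shows that $\rho_z$ fixes every $f\in V$. Thus
\[
\|(\rho_z-I)T\|=\|(\rho_z-I)(I-P)T\|\le2\delta.
\]
For a larger group $\Gamma$, split $\cH(\Gamma)$ orthogonally according to the left cosets $x_0G^\Sigma$. On each summand, $T$ and $\rho_z$ act as they do on $\cH(G^\Sigma)$, so the same bound holds.
\end{proof}

\section{Hardness of Max-3-Lin with Almost Perfect Completeness}\label{sec:imperfect}

We describe the reduction for any rational noise rate $\eps\in[0,1)$, so that it also serves in Section~\ref{sec:perfect}. Let $\Psi$ be a pinned Label Cover instance and put $\Gamma=G^{\Sigma_0}$. Given a chain, we identify $y\in G^{\Sigma_j}$ with $y\circ\pi_{ij}\in G^{\Sigma_i}$ for $i\le j$. This produces a tower of subgroups
\[
G^{\Sigma_k}\le\dots\le G^{\Sigma_1}\le G^{\Sigma_0}=\Gamma.
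\]
Each vertex $v$ has a folded table $F_v$, and each chain $p$ has two unrestricted tables $A_p,B_p\colon\Gamma\to G$. The variables of our instance $I$ are the entries of all $A_p$ and $B_p$, and the entries of all $F_v$ at coset representatives. An equation is sampled as follows.
\begin{itemize}
\item Pick a chain $p\in E^k$ and an index $i\in\{1,\dots,k\}$ uniformly.
\item Pick $x\in\Gamma$ and $y\in G^{\Sigma_i}$ uniformly, and pick noise $\eta\in G^{\Sigma_i}$.
\item Test that $F_{v_i}(y)\cdot B_p(xy\eta)\cdot A_p(x)=1$.
\end{itemize}
If $y=\kappa\bar y$ with $\kappa\in K$, then the tested equation is
\[
F_{v_i}(\bar y)\cdot B_p(xy\eta)\cdot A_p(x)=\kappa(S_{v_i})^{-1}.
\]
It has the required form, its three variables are distinct, and the valid classes affect only its right-hand side. So the factor graph of $I$ is determined by the skeleton of $\Psi$. For constant $k$, $\eps$ and label sets, we can list the equations in polynomial time, repeating them in proportion to their probabilities.

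We begin with completeness.

\begin{lemma}\label{lem:complete}
If $\Opt(\Psi)=1$, then $\Opt(I)\ge1-\eps$.
\end{lemma}

\begin{proof}
Extend a labeling $\sigma$ of value $1$ to tuples coordinatewise. Then $\sigma(v)\in S_v$, so $F_v(y)=y(\sigma(v))$ is folded. For a chain $p$, let $d=\sigma(v_0)$ and set $A_p(x)=x(d)$ and $B_p(x)=x(d)^{-1}$. Since $\pi_{0i}(d)=\sigma(v_i)$, the tested product equals $y(d)\,\eta(d)^{-1}y(d)^{-1}$. This is $1$ with probability at least $1-\eps$.
\end{proof}

Soundness holds as soon as the lists are short.

\begin{lemma}\label{lem:sound}
Suppose that every folded table has a list of size at most $D$, where $D\geq 1$. If $k\ge1/\delta$ and $\Opt(\Psi)\le\delta/D^2$, then
\[
\Opt(I)\le\frac1{|N|}+\sqrt{6\delta}.
\]
\end{lemma}

\begin{proof}
Fix an assignment, and let $\Lambda_v$ be the list of $F_v$. It depends on $v$ but not on any chain through $v$.

Consider a chain $p$, and let $T_i$ be the operator of $F_{v_i}$ on $\cH(\Gamma)$. Define unit vectors
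\[
a(x,g)=\mathbf 1[g=A_p(x)],\qquad b(x,g)=\mathbf 1[g=B_p(x)^{-1}].
\]
The test accepts exactly when $A_p(x)F_{v_i}(y)=B_p(xy\eta)^{-1}$. So, given $p$ and $i$, it accepts with probability $\langle a,T_ib\rangle$. Write $b=b_0+h$, where $b_0(x,g)=\E_{n\in N}b(x,gn)$. Then $h$ is balanced, and $\|h\|\le1$ because $h$ is an orthogonal projection of $b$. Also $b_0\le1/|N|$ pointwise, which gives $\langle a,T_ib_0\rangle\le1/|N|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:accept}
\Pr[\text{accept}\mid p]\le\frac1{|N|}+\Big\|\E_iT_ih\Big\|.
\end{equation}

We claim that if $i<j$ and $p$ is not consistent at $(i,j)$, then
\begin{equation}\label{eq:orth}
|\langle T_ih,T_jh\rangle|\le4\delta.
\end{equation}
For $n\in N$, let $\kappa_n\in N^{\Sigma_j}$ equal $n$ on $S_{v_j}$ and $1$ elsewhere. Factor it as $\kappa_n=\alpha_n\beta_n$, where $\alpha_n$ is supported on $S_{v_j}\cap\Lambda_{v_j}$ and $\beta_n$ is supported on $S_{v_j}\setminus\Lambda_{v_j}$. Then $\beta_n$ equals $1$ on $\Lambda_{v_j}$. Viewed in $G^{\Sigma_i}$, the element $\alpha_n$ is $\alpha_n\circ\pi_{ij}$, and this equals $1$ on $\Lambda_{v_i}$ because $p$ is not consistent at $(i,j)$. Lemma~\ref{lem:list} therefore gives
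\[
\|\rho_{\alpha_n^{-1}}T_ih-T_ih\|\le2\delta,\qquad\|\rho_{\beta_n}T_jh-T_jh\|\le2\delta.
\]
All four vectors here have norm at most $1$. Hence
\[
\langle T_ih,\rho_{\kappa_n}T_jh\rangle=\langle\rho_{\alpha_n^{-1}}T_ih,\rho_{\beta_n}T_jh\rangle
\]
is within $4\delta$ of $\langle T_ih,T_jh\rangle$. Its average over $n\in N$ is zero by Lemma~\ref{lem:fold}, and~\eqref{eq:orth} follows.

Finally we average over $p$, keeping in mind that $h$ and the $T_i$ depend on $p$. Every $\langle T_ih,T_jh\rangle$ is at most $1$. Independent indices $i,j$ coincide with probability $1/k\le\delta$. For fixed $i<j$, the chain is consistent at $(i,j)$ with probability at most $\delta$, by Lemma~\ref{lem:chain}. In all other cases~\eqref{eq:orth} applies. Thus
\[
\E_p\Big\|\E_iT_ih\Big\|^2=\E_{i,j}\E_p\langle T_ih,T_jh\rangle\le\delta+\delta+4\delta.
\]
Together with~\eqref{eq:accept} and Cauchy--Schwarz, this proves the lemma.
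\end{proof}

It remains to bound the lists independently of $\Sigma$. In this section the noise does so.

\begin{lemma}\label{lem:noisy}
If $N=G$ and $\eps>0$, then every folded table has a list of size at most $|G|/(\eps\delta^3)$.
\end{lemma}

\begin{proof}
On $\cH(G^\Sigma)$, let $Q_d$ be the operator that averages over the coordinate $x(d)$. The $Q_d$ are commuting orthogonal projections. Each is an average of operators $\lambda_z$, so it preserves $V$. Hence $V$ has a basis of common eigenvectors of the $Q_d$, and $d\in\Lambda$ exactly when $Q_d$ annihilates one of these basis vectors.

Let $T_0$ be the operator~\eqref{eq:T} with noise rate zero, and let $Z=\prod_{d\in\Sigma}\big((1-\eps)I+\eps Q_d\big)$. Then $(Zf)(x,g)=\E_\eta f(x\eta,g)$, so $T=T_0Z$. Moreover $Z$ commutes with $T_0$, because every $\lambda_z$ does. Thus $T^*=T_0^*Z$. If a basis vector $f$ is annihilated by exactly $m$ of the $Q_d$, then
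\[
\delta\|f\|\le\|T^*f\|\le\|Zf\|=(1-\eps)^m\|f\|\le\frac{\|f\|}{1+\eps m}.
\]
So $m\le1/(\eps\delta)$. By Lemma~\ref{lem:list} there are at most $|G|/\delta^2$ basis vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imperfect}]
We may assume that $\eps<1$ is rational, and we use it as the noise rate. Take $N=G$, $\delta=\eps^2/6$, $k=\lceil1/\delta\rceil$ and $D=|G|/(\eps\delta^3)$. Compose Lemma~\ref{lem:lc}, for $\gamma=\delta/D^2$, with the reduction above. The resulting factor graph depends only on $n$ and is constructible in polynomial time. Completeness is Lemma~\ref{lem:complete}, and soundness follows from Lemmas~\ref{lem:sound} and~\ref{lem:noisy}.
\end{proof}

\section{Hardness of Max-3-Lin with Perfect Completeness}\label{sec:perfect}

We now run the same reduction with noise rate zero. Only the bound on the lists has to be replaced.

\begin{lemma}\label{lem:commutator}
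If $N=[G,G]$, then every folded table has a list of size at most $|G|^2/\delta^4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:list}, the group $G^\Sigma$ acts on $V$ through the operators $\lambda_z$. Let $H_d\le\mathrm{GL}(V)$ be the image of the copy of $G$ in coordinate $d$. Elements of $H_d$ commute with elements of $H_{d'}$ whenever $d\ne d'$.

If $d\in\Lambda$, then the subgroup $[G,G]$ in coordinate $d$ acts nontrivially on $V$, so $H_d$ is non-abelian. Choose $X_d,Y_d\in H_d$ with $X_dY_d\ne Y_dX_d$. The operators $X_d$, for $d\in\Lambda$, are linearly independent. Indeed, if $X=\sum_{d\in\Lambda}c_dX_d$ is zero, then for each $d\in\Lambda$ we have
\[
0=XY_d-Y_dX=c_d\,(X_dY_d-Y_dX_d),
\]
and so $c_d=0$. Therefore $|\Lambda|\le(\dim V)^2\le|G|^2/\delta^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Given $\eps>0$, take $N=[G,G]$, $\delta=\eps^2/6$, $k=\lceil1/\delta\rceil$ and $D=\lceil|G|^2/\delta^4\rceil$. Compose Lemma~\ref{lem:lc}, for $\gamma=\delta/D^2$, with the reduction of Section~\ref{sec:imperfect} at noise rate zero. Again the factor graph depends only on $n$ and is constructible in polynomial time. A satisfiable formula gives $\Opt(I)=1$ by Lemma~\ref{lem:complete}. An unsatisfiable one gives $\Opt(I)\le1/|[G,G]|+\eps$ by Lemmas~\ref{lem:sound} and~\ref{lem:commutator}.
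\end{proof}

\end{document}
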